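\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Large Spherically Symmetric Flows of a Viscous Radiative and Reactive Gas in an Exterior Domain for All Conductivity and Reaction Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spherically symmetric motion of a viscous radiative and reactive gas outside a ball in $\mathbb R^n$, $n\ge2$, exists globally, obeys time-independent bounds and converges to equilibrium, for large $H^1$ data with a finite mass of reactant. The result holds for the conductivity $\kappa_1+\kappa_2\theta^b/\rho$ and the reaction rate $K\theta^\beta e^{-A/\theta}$ with every $b\ge0$ and every $\beta\ge0$. This removes both restrictions, $b>19/4$ and $\beta<b+9$, from a theorem of Liao, Wang and Zhao. Constant conductivity, exponentially growing reaction rates and zero bulk viscosity are also allowed. The main step is a pointwise estimate of the temperature in which the reaction rate enters only through its logarithm.
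\end{abstract}

\section{Introduction}

We consider a burning gas, in thermal equilibrium with radiation, which fills the region $\{\xi\in\mathbb R^n:|\xi|>1\}$, $n\ge2$. Its density $\rho$, velocity $\mathbf u$, temperature $\theta$ and reactant mass fraction $z$ satisfy
\begin{equation}\label{euler}
\begin{aligned}
\rho_t+\dv(\rho\mathbf u)&=0,\\
(\rho\mathbf u)_t+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla P&=\dv\mathbf S,\\
(\rho e)_t+\dv(\rho e\mathbf u)&=\dv(\kappa\nabla\theta)+\mathbf S:\nabla\mathbf u-P\dv\mathbf u+\lambda\phi\rho z,\\
(\rho z)_t+\dv(\rho z\mathbf u)&=\dv(d\rho\nabla z)-\phi\rho z,
\end{aligned}
\end{equation}
where $\mathbf S=\mu(\nabla\mathbf u+\nabla\mathbf u^T)+\lambda_1(\dv\mathbf u)\mathbf I$ with constant $\mu$ and $\lambda_1$. In terms of the specific volume $v=1/\rho$, the pressure and the internal energy are
\begin{equation}\label{state}
P=\frac{R\theta}{v}+\frac a3\theta^4,\qquad e=c_v\theta+av\theta^4 .
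\end{equation}
The constants $R,c_v,a,\lambda,d$ are positive. The usual laws for the heat conductivity and the reaction rate are
\begin{equation}\label{model}
\kappa=\kappa_1+\kappa_2v\theta^b,\qquad \phi=K\theta^\beta e^{-A/\theta},
\end{equation}
with $\kappa_1,\kappa_2,K,A>0$ and $b,\beta\ge0$. The sphere $|\xi|=1$ is a fixed, insulated and impermeable wall.

For a spherically symmetric flow, let $u$ be the radial velocity and $x\in[0,\infty)$ the Lagrangian mass coordinate. With $\alpha=2\mu+\lambda_1$, the system \eqref{euler} becomes (see \cite{LWZ})
\begin{equation}\label{sys}
\begin{aligned}
v_t&=w_x,\\
u_t&=r^{n-1}\sigma_x,\\
e_t&=\Big(\frac{r^{2n-2}\kappa\theta_x}{v}\Big)_x+\sigma w_x-2\mu(n-1)(r^{n-2}u^2)_x+\lambda\phi z,\\
z_t&=\Big(\frac{d\,r^{2n-2}z_x}{v^2}\Big)_x-\phi z,
\end{aligned}
\end{equation}
where
\begin{equation}\label{defr}
w=r^{n-1}u,\qquad \sigma=\frac{\alpha w_x}{v}-P,\qquad r^n(t,x)=1+n\int_0^xv(t,x')\,dx' .
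\end{equation}
The initial and boundary conditions are
\begin{equation}\label{ibc}
(v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0),\quad (u,\theta_x,z_x)|_{x=0}=0,\quad \lim_{x\to\infty}(v,u,\theta,z)=(1,0,1,0).
\end{equation}
In particular $r\ge1$, $r_t=u$ and $r_x=r^{1-n}v$.

Much of the large-data theory of this model concerns the admissible range of $(b,\beta)$. On a bounded interval, Ducomet \cite{Duc} treated $b\ge4$. Umehara and Tani \cite{UT1,UT2} reached $b\ge3$, and Jiang and Zheng \cite{JZ1,JZ2} obtained existence and asymptotic behavior for $b\ge2$, in both cases with $\beta<b+9$. Global existence on a bounded interval is known down to $b=0$: see Zhang and Zhang \cite{ZZ}, and Qin and Yao \cite{QY}, who assume $\beta<b+9$ and whose bounds depend on time. For the Cauchy problem on the line, Liao and Zhao \cite{LZ} proved existence and convergence to equilibrium for $b>11/3$. Liao \cite{Liao} extended this to $b>12/7$ and $H^1$ data. Both papers assume $\beta<b+9$.

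In several dimensions, symmetric flows in a bounded annulus were studied in \cite{QZSC}. For an ideal gas, the exterior problem was solved by Jiang \cite{J96}, and its large-time behavior for all $n\ge2$ was found by Liang \cite{Liang} with the method of Li and Liang \cite{LL}. The result closest to ours is due to Liao, Wang and Zhao \cite{LWZ}. They proved global existence, uniform bounds and convergence for \eqref{state}--\eqref{ibc} when
\[
b>\tfrac{19}{4},\qquad 0\le\beta<b+9,\qquad n\lambda_1+2\mu>0,
\]
and $v_0$, $u_0$ have two derivatives. Symmetric radiative flows in exterior domains are also the subject of Wan and Wu \cite{WW}, whose precise hypotheses we have not been able to compare with ours. We know of no large-data result, even in one dimension, that covers all $b\ge0$ and all $\beta\ge0$.

We show that no restriction on $b$ or $\beta$ is needed. Put
\[
y=(1+nx)^{1/n},\qquad \cH=\{h\in L^2(0,\infty):\ y^{n-1}h_x\in L^2(0,\infty)\}.
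\]
Since $dx=y^{n-1}dy$ and $h_y=y^{n-1}h_x$, the space $\cH$ consists of the radial $H^1$ functions on the exterior of the unit ball. Let $X(0,T)$ be the class of $(v,u,\theta,z)$ such that $\inf v>0$, $\inf\theta>0$ and
\begin{gather*}
(v-1,u,\theta-1,z)\in C([0,T];\cH),\qquad v_t\in L^2(0,T;\cH),\\
(u_t,\theta_t,z_t),\ y^{2n-2}(u_{xx},\theta_{xx},z_{xx})\in L^2(0,T;L^2).
\end{gather*}
We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$.

\begin{theorem}\label{main}
Let $n\ge2$, $\mu>0$ and $n\lambda_1+2\mu\ge0$. Assume the following.
\begin{itemize}
\item The conductivity $\kappa\in C^2((0,\infty)^2)$ satisfies $\kappa\ge\kappa_1>0$. There is $b\ge0$ such that, for each compact $J\subset(0,\infty)$,
\begin{equation}\label{Hk}
C_J^{-1}\theta^b\le\kappa(v,\theta)\le C_J\theta^b\qquad(v\in J,\ \theta\ge1).
\end{equation}
\item The rate $\phi=\phi(\theta)\ge0$ is locally Lipschitz on $(0,\infty)$, and
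\begin{equation}\label{Hphi}
\lim_{\theta\to\infty}\theta^{-\gamma}\ln(1+\phi(\theta))=0,\qquad \gamma:=\min\Big\{4,\frac{b+5}{2}\Big\}.
\end{equation}
\item The initial data satisfy
\begin{equation}\label{Hdata}
\begin{gathered}
(v_0-1,u_0,\theta_0-1,z_0)\in\cH,\qquad z_0\in L^1(0,\infty),\qquad u_0(0)=0,\\
\inf v_0>0,\qquad\inf\theta_0>0,\qquad0\le z_0\le1 .
\end{gathered}
\end{equation}
\end{itemize}
(The first two assumptions hold for \eqref{model} with every $b\ge0$ and every $\beta\ge0$.) Then the problem \eqref{state}, \eqref{sys}--\eqref{ibc} has a unique solution which belongs to $X(0,T)$ for all $T>0$. There are positive constants $\underline V,\overline V,\underline\Theta,\overline\Theta,C$ such that
\begin{equation}\label{pointwise}
\underline V\le v\le\overline V,\qquad\underline\Theta\le\theta\le\overline\Theta,\qquad0\le z\le1\qquad\text{on }[0,\infty)^2,
\end{equation}
and
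\begin{equation}\label{global}
\begin{aligned}
&\sup_{t\ge0}\Big\{\|(v-1,u,\theta-1,z)\|^2+\|r^{n-1}(v_x,u_x,\theta_x,z_x)\|^2+\|z\|_{L^1}\Big\}\\
&+\int_0^\infty\Big\{\|r^{n-1}(v_x,u_x,\theta_x,z_x)\|^2+\|r^{2n-2}(u_{xx},\theta_{xx},z_{xx})\|^2+\|(u_t,\theta_t,z_t)\|^2\Big\}dt\le C .
\end{aligned}
\end{equation}
The solution tends to equilibrium:
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big(\|(v-1,u,\theta-1,z)(t)\|_{L^\infty}+\|r^{n-1}(v_x,u_x,\theta_x,z_x)(t)\|\Big)=0 .
\end{equation}
If in addition $y^{n-1}v_{0xx}\in L^2$ and $u_{0xx}\in L^2$, then
\begin{equation}\label{second}
\sup_{t\ge0}\big(\|r^{n-1}v_{xx}\|^2+\|u_{xx}\|^2\big)+\int_0^\infty\|r^{n-1}v_{xx}\|^2dt<\infty .
\end{equation}
\end{theorem}

The proof also covers planar flows, and so removes the conditions $b>12/7$ and $\beta<b+9$ of \cite{Liao}.

\begin{theorem}\label{planar}
Theorem \ref{main} remains true for $n=1$ and any $\alpha>0$, both on the half-line and for the Cauchy problem on $\mathbb R$. In the latter case $\cH=H^1(\mathbb R)$ and the conditions at $x=0$ are dropped.
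\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LWZ} and includes the radiative exponent $b=3$. It also allows constant conductivity and the Stokes relation $n\lambda_1+2\mu=0$. Since $\gamma\ge5/2$, the Frank-Kamenetskii rate $e^\theta$ and the rate $e^{\theta^2}$ are admissible for every $b$. We do not claim that $\gamma$ is optimal. As in the earlier work, we keep the assumption $z_0\in L^1$, which says that the chemical energy is finite.
\end{remark}

The central problem is to bound $M=\sup\theta$. In \cite{LZ,LWZ,Liao} this is done through an estimate of $\theta_x$ in $L^\infty_tL^2_x$. That estimate requires all heat sources to be controlled in $L^2$, and the restrictions on $b$ and $\beta$ come from the resulting powers of $M$. We estimate $\theta$ pointwise instead, and measure the mechanical and the chemical heat sources in different ways. The main points are as follows.
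\begin{itemize}
\item[(i)] The bounds on $v$ come from Jiang's localization \cite{J99} of the representation formula of Kazhikhov and Shelukhin \cite{KS}. A cancellation between the radiation pressure and its local mean makes them uniform in time and space.
\item[(ii)] As in \cite{LWZ,Liao}, we bound derivatives of $v$ and $u$ by powers of $M$. We combine truncations of $\theta$ in the spirit of \cite{LL} with the control of $\theta^4$ by the entropy production, which is used in \cite{QY,Liao}. The outcome is that the mechanical heat source in the hot region has norm $O(M^{15/4})$ in $L^1_tL^\infty_x$. The heat capacity near the maximum is of order $M^3$, so this source raises the temperature by only $O(M^{3/4})$.
\item[(iii)] Because $0\le z\le1$, the heat released by the reaction in a parabolic cylinder of radial size $\ell$ is $O(\ell)$, whatever the rate. We insert this fact in an iteration of the type introduced by Kilpel\"ainen and Mal\'y \cite{KM} (see \cite{LSS} for parabolic equations). Each dyadic scale raises the temperature by $O(M^{1-\gamma})$, and only about $\ln(1+\sup\phi)$ scales matter. This gives
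\[
M\le\frac M2+CM^{3/4}+CM^{1-\gamma}\Big(1+\ln\big(1+\max_{[M/2,M]}\phi\big)\Big)
\]
for large $M$, and hence a bound on $M$. For semilinear combustion systems without flow, boundedness of the fuel has long been used to handle rapidly growing rates; see \cite{HLV,Wang} and the references there.
\item[(iv)] A maximum principle, restarted at times of small entropy production, gives a time-independent lower bound for $\theta$. The derivatives of $\theta$ and $z$ are estimated last, by a variant of Kawohl's multiplier \cite{Kaw}.
\end{itemize}

Section 2 contains the local theory and the basic energy estimates. Section 3 carries out (i) and (ii), and Section 4 carries out (iii). Section 5 contains (iv) and completes the proofs.

\bigbreak
\noindent{\bf Notations:}\quad The letters $c$ and $C$ denote positive constants which depend only on $n$, the physical constants, the functions $\kappa$ and $\phi$, and the initial data. They never depend on $T$ or $M$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. The norm $\|\cdot\|_\infty$ is the supremum in space at a fixed time. Spatial integrals are taken with respect to $dx$ unless $dy$ is displayed.

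\section{Basic energy estimates}

Note that $\alpha\ge2\mu(n-1)/n>0$. By \eqref{state}, the third equation of \eqref{sys} is equivalent to
\begin{equation}\label{temp}
e_\theta\theta_t=\Big(\frac{r^{2n-2}\kappa\theta_x}{v}\Big)_x+Q-\theta P_\theta w_x+\lambda\phi z .
\end{equation}
Here $e_\theta=c_v+4av\theta^3$, $P_\theta=R/v+\frac43a\theta^3$ and $Q=\alpha w_x^2/v-2\mu(n-1)(r^{n-2}u^2)_x$. Since $(r^{n-2}u^2)_x=2uw_x/r-nvu^2/r^2$, we have
\begin{equation}\label{Q}
Q=\Big(\lambda_1+\frac{2\mu}{n}\Big)\frac{w_x^2}{v}+\frac{2\mu(n-1)}{nv}\Big(w_x-\frac{nvu}{r}\Big)^2\ge0,\qquad\int Q=\alpha\int\frac{w_x^2}{v}.
\end{equation}

\begin{lemma}\label{local}
Let $(v_0-1,u_0,\theta_0-1,z_0)\in\cH$, with $u_0(0)=0$, $\inf v_0>0$ and $\inf\theta_0>0$. Then there is a unique solution in $X(0,T_0)$. The time $T_0>0$ depends on the data only through an upper bound for their norm in $\cH$ and positive lower bounds for $v_0$ and $\theta_0$.
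\end{lemma}

\begin{proof}
We recall the standard contraction argument. Given $u$, put $r=r|_{t=0}+\int_0^tu\,ds$ and $v=r^{n-1}r_x$. This solves the first equation of \eqref{sys}. In the variable $y$ the other three equations have the form
\[
h_t-\Gamma_hh_{yy}=F_h,\qquad h=u,\ \theta-1,\ z.
\]
Here $\Gamma_h>0$, and $F_h$ is a polynomial of degree at most two in $(u/r,z,v_y,u_y,\theta_y,z_y)$, with no constant term and no term $v_y^2$. Both $\Gamma_h$ and the coefficients of $F_h$ are locally Lipschitz functions of $(1/y,r/y,v,\theta)$.

Let $|h|_T$ be the sum of the norms of $h$ in $C([0,T];\cH)$ and of $h_t,h_{yy}$ in $L^2(0,T;L^2)$, with $T\le1$. For the linear Dirichlet or Neumann problem, multiplication by $h-h_{yy}$ bounds $|h|_T$ by a multiple of $\|h(0)\|_{\cH}+\|F_h\|_{L^2L^2}$. The constant depends only on upper and lower bounds for $\Gamma_h$. By interpolation,
\[
\|h-h(0)\|_{L^\infty L^\infty}+\|h_y\|_{L^2L^\infty}\lesssim T^{1/4}|h|_T .
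\]
On bounded sets, the map $u\mapsto v-v_0\in C([0,T];\cH)$ has size and Lipschitz constant $O(T^{1/2})$. Hence, on a ball of triples with the prescribed initial values, the map obtained by freezing $\Gamma_h$ and $F_h$ preserves the ball and is a contraction for small $T$. The same estimates give uniqueness.
\end{proof}

Until the proof of Theorem \ref{main}, we assume its hypotheses and consider a solution in $X(0,T)$ for some $T<\infty$. For $h_1,h_2\in\cH$ we have $y^{n-1}h_1h_2\to0$ as $x\to\infty$, so no boundary terms arise at infinity. The identities below for time derivatives of norms of first derivatives are justified by mollification in $t$. Define
\begin{align*}
\widetilde E&=c_v(\theta-\ln\theta-1)+R(v-\ln v-1)+\frac a3v(\theta-1)^2(3\theta^2+2\theta+1),\\
V(t)&=\int\Big(\frac{r^{2n-2}\kappa\theta_x^2}{v\theta^2}+\frac Q\theta\Big).
\end{align*}
The following estimates are those of \cite[Section 2]{LWZ}.

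\begin{lemma}\label{basic}
We have $0\le z\le1$, and
\begin{gather}
\sup_{t\le T}\int z+\int_0^T\!\!\int\Big(\phi z+\frac{r^{2n-2}z_x^2}{v^2}\Big)\le C,\label{zest}\\
\sup_{t\le T}\int\Big(\widetilde E+\frac{u^2}{2}\Big)+\int_0^TV\,dt\le C.\label{entropy}
\end{gather}
\end{lemma}

\begin{proof}
Testing the equation for $z$ with $\min\{z,0\}$ and with $(z-1)_+$ gives $0\le z\le1$. Testing with $z$ gives the bound on $z_x$. Testing with $\min\{z/\varepsilon,1\}$ and letting $\varepsilon\downarrow0$ gives $\int z(t)+\int_0^t\!\int\phi z\le\int z_0$.

Next, $\widetilde E_\theta=(1-1/\theta)e_\theta$ and $\widetilde E_v=(\theta-1)P_\theta-P+P(1,1)$. Therefore \eqref{sys}, \eqref{temp} and \eqref{Q} yield
\[
\frac d{dt}\int\Big(\widetilde E+\frac{u^2}2\Big)+V=\lambda\int\phi z\Big(1-\frac1\theta\Big)\le\lambda\int\phi z ,
\]
and \eqref{entropy} follows from \eqref{zest}.
\end{proof}

\section{Uniform bounds of $v$ and the mechanical heat source}

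In this section we use only $\kappa\ge\kappa_1$ and $\phi\ge0$. Let $\Omega_k=[k,k+1]$ for $k=0,1,\dots$.

\begin{lemma}\label{rough}
Uniformly in $k$ and $t$,
\begin{equation}\label{means}
\int_{\Omega_k}v\approx1,\qquad\int_{\Omega_k}\theta\approx1,\qquad\Big|\int_{\Omega_k}\ln v\Big|+\int_{\Omega_k}v\theta^4+\int_{\{\theta\ge3/2\}}v\theta^4\le C,\qquad r\approx y .
\end{equation}
Moreover,
\begin{gather}
\osc_{\Omega_k}\theta^2\lesssim V^{1/2},\qquad\theta^2\lesssim1+V^{1/2},\qquad\theta\ge c-CV,\label{thV}\\
\theta^2\lesssim V^{1/2}\ \text{ on }\{\theta\ge2\},\qquad\|u/r\|_\infty^2\lesssim V.\label{hot}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{means} follow from \eqref{entropy}, Jensen's inequality and \eqref{defr}. For any measurable set $S$,
\begin{equation}\label{CS}
\int_S|(\theta^2)_x|\le2\Big(\int\frac{\theta_x^2}{v\theta^2}\Big)^{1/2}\Big(\int_Sv\theta^4\Big)^{1/2}\lesssim V^{1/2}\Big(\int_Sv\theta^4\Big)^{1/2}.
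\end{equation}
Taking $S=\Omega_k$ gives the first bound in \eqref{thV}. Each $\Omega_k$ contains a point where $\theta\approx1$. This gives the second bound, and shows that $\theta\ge c$ whenever $V$ is below a fixed positive constant. The third bound follows. Taking $S=\{\theta>3/2\}$ and using $\theta\to1$ at infinity, we get $(\theta^2-9/4)_+\lesssim V^{1/2}$. This proves the first part of \eqref{hot}.

Finally, $(u/r)_x=r^{-n}(w_x-nvu/r)$. By \eqref{Q} and \eqref{means},
\[
\|u/r\|_\infty^2\lesssim\int\frac Q\theta\int\frac{v\theta}{r^{2n}}\lesssim V\sum_{k\ge0}\frac1{(1+k)^2}\int_{\Omega_k}v(1+\theta^4)\lesssim V.\qedhere
\]
\end{proof}

\begin{lemma}\label{vol}
There are positive constants $\underline V,\overline V$, independent of $T$, such that $\underline V\le v\le\overline V$.
\end{lemma}

\begin{proof}
Fix $k$, let $x\in\Omega_k$, and denote the mean over $\Omega_k$ by $\langle\cdot\rangle$. The momentum equation reads $\sigma_x=(r^{1-n}u)_t+(n-1)r^{-n}u^2$. Integrate it from $x'$ to $x$ and average over $x'\in\Omega_k$. This gives $\sigma-\langle\sigma\rangle=\partial_tB_1+B_2$, where
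\[
B_1=\int_{\Omega_k}\Big(\int_{x'}^xr^{1-n}u\Big)dx',\qquad B_2=(n-1)\int_{\Omega_k}\Big(\int_{x'}^xr^{-n}u^2\Big)dx'.
\]
We have $|B_1|\le\|u\|\le C$, and $|B_2|\lesssim V$ by \eqref{hot}. Hence
\[
\omega:=\exp\Big(\langle\ln v\rangle+\frac1\alpha B_1+\frac1\alpha\int_0^tB_2\,ds\Big)\approx1 .
\]
Since $\sigma=\alpha(\ln v)_t-P$, the function $\nu=v/\omega$ satisfies
\begin{equation}\label{ode}
\alpha\nu_t=(P-\langle P\rangle)\nu=\frac{R\theta}{\omega}+\Big(\frac a3\theta^4-\langle P\rangle\Big)\nu .
\end{equation}

By \eqref{thV}, $\osc_{\Omega_k}\theta^4\lesssim V^{1/2}+V$. Also $\langle\theta/v\rangle\ge\langle v\rangle^{-1}\min_{\Omega_k}\theta\ge c-CV$. Therefore
\[
\frac a3\theta^4-\langle P\rangle\le\frac a3\osc_{\Omega_k}\theta^4-R\langle\theta/v\rangle\le-c+CV .
\]
Thus $\nu_t\le(-c+CV)\nu+C(1+V)$. Since $\int_0^TV\le C$, we get $\nu\le C$.

For the lower bound, average \eqref{ode} over $\Omega_k$ and use \eqref{means}:
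\[
\alpha\langle\nu\rangle_t+\langle P\rangle\langle\nu\rangle=\langle Pv/\omega\rangle\le C,\qquad\langle\nu\rangle\approx1 .
\]
It follows that $\int_s^t\langle P\rangle\le C(1+t-s)$ for $s\le t$. By \eqref{ode}, $\alpha\nu_t\ge c\theta-\langle P\rangle\nu$, so
\[
\nu(t,x)\ge e^{-C(1+t-s)}\Big(\nu(s,x)+c\int_s^t\theta(t',x)\,dt'\Big).
\]
By \eqref{thV}, the last integral is at least $c(t-s)-C$. Choose a constant $T_1$ with $cT_1-C\ge1$ and take $s=\max\{0,t-T_1\}$. This gives $\nu\ge c$. None of the constants depends on $k$.
\end{proof}

Combining Lemma \ref{vol} with \eqref{entropy} and \eqref{hot}, we obtain
\begin{equation}\label{th8}
\sup_{t\le T}\Big(\|(v-1,u,\theta-1)\|^2+\int_{\{\theta\ge2\}}\theta^4\Big)\le C,\qquad\int_0^T\!\!\int_{\{\theta\ge2\}}\theta^8\lesssim\int_0^TV\le C.
\end{equation}
The remaining estimates of this section are expressed in terms of
\[
M:=\sup_{[0,T]\times[0,\infty)}\theta\in[1,\infty).
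\]

\begin{lemma}\label{L2}
We have
\begin{equation}\label{L2est}
\int_0^T\|w_x\|^2dt\le C,\qquad\int_0^T\|r^{n-1}\theta_x\|^2dt\le CM.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be Lipschitz and nondecreasing, with $\chi=0$ on $(0,2]$. Put $\Phi(v,\theta)=\int_0^\theta e_\theta(v,s)\chi(s)\,ds$. Multiplying \eqref{temp} by $\chi(\theta)$ gives
\begin{equation}\label{renorm}
\frac d{dt}\int\Phi+\int\chi'(\theta)\frac{r^{2n-2}\kappa\theta_x^2}{v}=\int\chi(\theta)(Q+\lambda\phi z)+\int\big(\Phi_v-\chi(\theta)\theta P_\theta\big)w_x .
\end{equation}
Each of $\Phi$, $\Phi_v$ and $\chi\theta P_\theta$ lies between $0$ and $C\theta^4\chi(\theta)$. Put $Y=\int_0^T\!\int Q$, so that $Y\approx\int_0^T\|w_x\|^2$ by \eqref{Q}. By \eqref{th8},
\[
\int_0^T\!\!\int_{\{\theta\ge2\}}\theta^4|w_x|\lesssim Y^{1/2}.
\]

First take $\chi=\min\{(\theta-2)_+,1\}$. The second term of \eqref{renorm} is at most $9V$, so $\int_0^T\!\int\chi Q\lesssim1+Y^{1/2}$. Also $(1-\chi)Q\le3Q/\theta$. Hence $Y\lesssim1+Y^{1/2}$, which proves the first bound.

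Next take $\chi=(\theta-2)_+\le M$. Then \eqref{renorm}, \eqref{zest} and the first bound give $\int_0^T\!\int_{\{\theta>2\}}r^{2n-2}\theta_x^2\lesssim M$. The set $\{\theta\le2\}$ contributes at most $C\int_0^TV$.
\end{proof}

\begin{lemma}\label{vx}
The function $p=r^{n-1}v_x/v$ satisfies
\begin{equation}\label{pest}
\sup_{t\le T}\|p\|^2+\int_0^T\|p\|^2dt\le CM^3 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{sys},
\begin{equation}\label{peq}
p_t=r^{n-1}\Big(\frac{w_x}{v}\Big)_x+(n-1)\frac urp,\qquad
\alpha p_t+\frac{R\theta}{v}p=u_t+r^{n-1}P_\theta\theta_x+\alpha(n-1)\frac urp .
\end{equation}
Multiply the second equation by $p$, and use the first to compute $\int up_t$. We find
\[
\frac d{dt}\int\Big(\frac\alpha2p^2-up\Big)+\int\frac{R\theta}{v}p^2=\int\frac{w_x^2}{v}+(n-1)\int\frac ur(\alpha p^2-up)+\int r^{n-1}P_\theta\theta_xp .
\]
By \eqref{thV}, the second term on the left is at least $(c-CV)\|p\|^2$. By \eqref{hot}, the second term on the right is at most $CV^{1/2}(\|p\|^2+\|p\|)$. In the last term we use $P_\theta\lesssim M(1+\theta^2)\lesssim M(1+V^{1/2})$.

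Choose a constant $C_0$ such that $Z=\int(\frac\alpha2p^2-up)+C_0\approx1+\|p\|^2$. Young's inequality gives
\[
Z'+c\|p\|^2\le CVZ+C\|w_x\|^2+CM^2\|r^{n-1}\theta_x\|^2 .
\]
Now apply Gronwall's inequality and \eqref{L2est}.
\end{proof}

\begin{lemma}\label{wxx}
We have
\begin{equation}\label{west}
\sup_{t\le T}\|w_x\|^2+\int_0^T\|r^{n-1}w_{xx}\|^2dt\le CM^7,\qquad\int_0^T\|w_x\|_\infty^2dt\le CM^{7/2}.
\end{equation}
\end{lemma}

\begin{proof}
The momentum equation can be written as
\[
r^{1-n}w_t-\frac\alpha vr^{n-1}w_{xx}=-\frac\alpha vw_xp-r^{n-1}P_\theta\theta_x+\frac{R\theta}{v}p+(n-1)\frac{u^2}{r}.
\]
Multiply it by $-r^{n-1}w_{xx}$. Since $r\ge1$, we have $\|w_x\|_\infty^2\le2\|w_x\|\,\|r^{n-1}w_{xx}\|$. By \eqref{pest}, this implies $\|w_xp\|^2\lesssim M^3\|w_x\|\,\|r^{n-1}w_{xx}\|$. Also $\|u^2/r\|^2\lesssim V$. Hence
\begin{equation}\label{wdiff}
\frac d{dt}\|w_x\|^2+c\|r^{n-1}w_{xx}\|^2\le C\big(M^6\|w_x\|^2+M^6\|r^{n-1}\theta_x\|^2+M^2\|p\|^2+V\big).
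\end{equation}
By \eqref{L2est} and \eqref{pest}, the time integral of the right side is at most $CM^7$. The second bound follows from the first, the interpolation inequality above and \eqref{L2est}.
\end{proof}

\begin{corollary}\label{mech}
There is a function $g=g(t)\ge0$ such that
\begin{equation}\label{gest}
Q+(\theta P_\theta+a\theta^4)|w_x|\le g(t)\quad\text{on }\{\theta\ge2\},\qquad\int_0^Tg\,dt\le CM^{15/4}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{Q} and \eqref{hot}, $Q\lesssim\|w_x\|_\infty^2+V$. On $\{\theta\ge2\}$ we have $\theta P_\theta+a\theta^4\lesssim\theta^4\lesssim M^2V^{1/2}$. Take
\[
g=C\big(\|w_x\|_\infty^2+V+M^2V^{1/2}\|w_x\|_\infty\big).
\]
By \eqref{west}, its integral is at most $C(M^{7/2}+1+M^2M^{7/4})$.
\end{proof}

\section{Upper bound of $\theta$}

In this section we use the variable $y\in[1,\infty)$ and the measure $dy$. For a coefficient $\Gamma>0$,
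\[
(r^{2n-2}\Gamma h_x)_x=(\widetilde\Gamma h_y)_y+\frac{n-1}{y}\widetilde\Gamma h_y,\qquad\widetilde\Gamma=(r/y)^{2n-2}\Gamma\approx\Gamma .
\]
Let $0<\ell\le1$, $y_0\ge1$ and $\eta=e^{-|y-y_0|/\ell}$. Let $\chi\ge0$ be Lipschitz and nondecreasing on the range of $h$. Suppose that $h_y=0$ at $y=1$, and that $\Gamma\approx\Gamma_*$ on $\{\chi(h)>0\}$ for a number $\Gamma_*$. Since $|\eta_y|=\eta/\ell$ and $1/y\le1/\ell$, integration by parts gives
\begin{equation}\label{ibp}
\int\chi(h)\,(r^{2n-2}\Gamma h_x)_x\,\eta\,dy\le-c\Gamma_*\int\chi'(h)h_y^2\eta\,dy+\frac{C\Gamma_*}{\ell}\int\chi(h)|h_y|\eta\,dy .
\end{equation}

We first bound the amount of reactant that can burn near a given point in a short time.

\begin{lemma}\label{fuel}
Let $0<\ell\le1$ and $y_0\ge1$. If $J\subset[0,T]$ is an interval of length at most $\ell^2$, then
\[
\int_J\int\phi z\,e^{-|y-y_0|/\ell}\,dy\,dt\le C\ell .
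\]
\end{lemma}

\begin{proof}
Multiply the equation for $z$ by $(1+z)\eta$ and use \eqref{ibp} with $\Gamma_*=1$. Since $0\le z\le1$ and $\int\eta\,dy\le2\ell$,
\[
\frac d{dt}\int\Big(z+\frac{z^2}2\Big)\eta\,dy+\int\phi z\eta\,dy\le\int\Big(-cz_y^2+\frac C\ell|z_y|\Big)\eta\,dy\le\frac C\ell .
\]
Integrate over $J$ and use $0\le\int(z+z^2/2)\eta\,dy\le3\ell$.
\end{proof}

To bound $M$ we may assume that $M\ge\max\{4,2\sup\theta_0\}$, and we do so in the rest of this section. We absorb the mechanical heat source into a moving level. Put
\begin{equation}\label{level}
L(t)=\frac M2+\frac{2}{a\underline VM^3}\int_0^tg\,ds,\qquad\vartheta=\theta-L(t).
\end{equation}
Then $\vartheta\le0$ at $t=0$. By \eqref{gest} and the inequality $e_\theta(v,L)\ge a\underline VM^3/2$,
\begin{equation}\label{Lest}
L(t)\le\frac M2+CM^{3/4},\qquad e_\theta(v,L)L'\ge g .
\end{equation}
On $\{\vartheta>0\}$ we have $2\le M/2\le L<\theta\le M$. In particular, $e_\theta\approx M^3$ and $\kappa\approx M^b$ on this set.

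\begin{lemma}\label{sub}
Let $\chi:\mathbb R\to[0,1]$ be Lipschitz and nondecreasing, with $\chi=0$ on $(-\infty,0]$. Put
\[
\Phi=\int_0^{\vartheta_+}e_\theta(v,L+s)\chi(s)\,ds .
\]
Then $\Phi\approx M^3\int_0^{\vartheta_+}\chi(s)\,ds$, and
\begin{equation}\label{subsol}
\Phi_t\le\chi(\vartheta)\Big[\Big(\frac{r^{2n-2}\kappa\vartheta_x}{v}\Big)_x+\lambda\phi z\Big].
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $M/2\le L+s\le M$ in the integral. For the second, use $e_{\theta\theta}\ge0$, $L'\ge0$ and $\chi(s)\le\chi(\vartheta)$ for $s\le\vartheta$:
\begin{align*}
\Phi_t&=\chi(\vartheta)e_\theta(v,\theta)(\theta_t-L')+\int_0^{\vartheta_+}\big[4a(L+s)^3w_x+e_{\theta\theta}(v,L+s)L'\big]\chi(s)\,ds\\
&\le\chi(\vartheta)\big[e_\theta(v,\theta)\theta_t+a\theta^4|w_x|-e_\theta(v,L)L'\big].
\end{align*}
Now insert \eqref{temp}, and apply \eqref{gest} and \eqref{Lest}.
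\end{proof}

Fix $(t_0,y_0)\in(0,T]\times[1,\infty)$. The thermal diffusivity on $\{\vartheta>0\}$ is of order $D=M^{b-3}$, and we use cylinders adapted to it. For $j\ge0$ let
\begin{gather*}
\ell_j=2^{-j}\min\{1,D^{1/2}\},\qquad\tau_j=\ell_j^2/D,\\
J_j=[t_0-\tau_j,t_0]\cap[0,T],\qquad\eta_j=e^{-|y-y_0|/\ell_j}.
\end{gather*}
Then
\begin{equation}\label{scales}
\ell_j\le2^{-j},\qquad\tau_j\le4^{-j},\qquad\eta_{j+1}=\eta_j^2,\qquad\frac1{M^3\ell_0}=M^{1-\gamma}.
\end{equation}
For $h\ge0$, define the excess over the level $h$ and the size of the chemical source by
\[
E_j(h)=\sup_{t\in J_j}\frac1{\ell_j}\int(\vartheta-h)_+\eta_j\,dy,\qquad f_j=\frac1{M^3\ell_j}\int_{J_j}\int_{\{\theta>M/2\}}\phi z\,\eta_j\,dy\,dt .
\]
The next lemma passes from one scale to the next.

\begin{lemma}\label{step}
There is a constant $C_1\ge1$, independent of $T$, $M$, $t_0$ and $y_0$, with the following property. For all $j\ge0$, $h\ge0$, $\delta>0$ and $0<\varepsilon\le1$,
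\[
E_j(h)\le\varepsilon\delta\quad\Longrightarrow\quad E_{j+1}(h+2\delta)\le C_1\big(\varepsilon^{5/3}\delta+f_j\big).
\]
\end{lemma}

\begin{proof}
Write $\ell,\tau,\eta$ for $\ell_j,\tau_j,\eta_j$. Put
\[
W=\max\{1,(\vartheta-h)/\delta\},\qquad\chi=\chi(\vartheta)=1-W^{-1/2}.
\]
The hypothesis implies
\begin{equation}\label{small}
\int_{\{W>1\}}W\eta\,dy\le\varepsilon\ell\qquad(t\in J_j).
\end{equation}
Direct computation gives
\[
\int_0^{\vartheta_+}\chi(s)\,ds=\delta W\chi^2,\qquad\chi'(\vartheta)\vartheta_y^2=\frac\delta2W^{-3/2}W_y^2,\qquad\chi|\vartheta_y|=\delta\chi|W_y| .
\]
With $\Phi$ as in Lemma \ref{sub}, define
\[
I(t)=\frac1{M^3\delta\ell}\int\Phi\eta^2dy,\quad G(t)=\ell\int W^{-3/2}W_y^2\eta^2dy,\quad N(t)=\frac1\ell\int W^{3/2}\chi^2\eta^2dy .
\]
Then
\begin{equation}\label{IN}
I\approx\frac1\ell\int W\chi^2\eta^2dy\le N .
\end{equation}

Multiply \eqref{subsol} by $\eta^2=\eta_{j+1}$, apply \eqref{ibp} with $\Gamma_*=M^b$, and divide by $M^3\delta\ell$. Since $\int\chi|W_y|\eta^2dy\le(GN)^{1/2}$ and $M^{b-3}\ell^{-2}=1/\tau$, we obtain
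\begin{equation}\label{Idiff}
I'\le\frac{-cG+CN}{\tau}+\frac{F(t)}{\delta},\qquad\text{where }F\ge0\text{ and }\int_{J_j}F\,dt\le\lambda f_j .
\end{equation}

We now estimate $N$ on $J_j$. The function $S=W^{3/4}-1$ vanishes for large $y$. By the Cauchy--Schwarz inequality and \eqref{small},
\[
\|S\eta^{3/2}\|_\infty\le\frac34\int W^{-1/4}|W_y|\eta^{3/2}dy+\frac3{2\ell}\int S\eta^{3/2}dy\le(\varepsilon G)^{1/2}+2\varepsilon .
\]
Moreover $S\ge W^{3/4}\chi$ and $\chi\le1$, so $W^{1/2}\chi^2\le S^{2/3}$. Using \eqref{small} again, we get
\begin{equation}\label{Nest}
N\le\|S\eta^{3/2}\|_\infty^{2/3}\cdot\frac1\ell\int_{\{W>1\}}W\eta\,dy\le\varepsilon^{4/3}G^{1/3}+2\varepsilon^{5/3}.
\end{equation}

Let $\zeta(t)=(t-t_0+\tau)/\tau$, so that $0\le\zeta\le1$ on $J_j$. By \eqref{IN}--\eqref{Nest},
\[
(\zeta^2I)'\le\frac1\tau\big(-c\zeta^2G+C\zeta\varepsilon^{4/3}G^{1/3}+C\varepsilon^{5/3}\big)+\frac F\delta\le\frac{C\varepsilon^{5/3}}{\tau}+\frac F\delta .
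\]
In the last step we used $C\zeta\varepsilon^{4/3}G^{1/3}\le c\zeta^3G+C\varepsilon^2$. At the left endpoint of $J_j$, either $\zeta=0$, or $t=0$ and $I=0$. On $J_{j+1}$ we have $\zeta\ge3/4$. Therefore
\[
\sup_{J_{j+1}}I\lesssim\varepsilon^{5/3}+f_j/\delta .
\]
Finally, $(\vartheta-h-2\delta)_+=\delta(W-2)_+\lesssim\delta W\chi^2$. By \eqref{IN}, this gives $E_{j+1}(h+2\delta)\lesssim\delta\sup_{J_{j+1}}I$.
\end{proof}

\begin{lemma}\label{upper}
There is a constant $\overline\Theta$, independent of $T$, such that $M\le\overline\Theta$.
\end{lemma}

\begin{proof}
Let $\phi_M=\max_{[M/2,M]}\phi$. By \eqref{scales}, we may apply Lemma \ref{fuel} with $\ell=2^{-j}$ and $J=J_j$. This gives $f_j\lesssim2^{-j}/(M^3\ell_j)=M^{1-\gamma}$. Since $z\le1$, we also have $f_j\le2M^{-3}\phi_M\tau_j\le2M^{1-\gamma}\phi_M4^{-j}$. Hence
\begin{equation}\label{sumf}
\sum_{j\ge0}f_j\lesssim M^{1-\gamma}\sum_{j\ge0}\min\{1,4^{-j}\phi_M\}\lesssim M^{1-\gamma}\big(1+\ln(1+\phi_M)\big).
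\end{equation}
Since $dy\le dx$, the bound \eqref{th8} gives
\[
E_0(0)\le\frac1{\ell_0}\Big(\frac2M\Big)^3\sup_{t\le T}\int_{\{\theta\ge2\}}\theta^4\,dx\le C_2M^{1-\gamma}
\]
for a constant $C_2>0$.

Fix $\varepsilon=(2C_1)^{-3/2}$, and define
\[
h_0=0,\qquad\delta_0=\frac{C_2M^{1-\gamma}}{\varepsilon},\qquad h_{j+1}=h_j+2\delta_j,\qquad\delta_{j+1}=\frac{\delta_j}2+\frac{C_1f_j}{\varepsilon}.
\]
By Lemma \ref{step} and induction, $E_j(h_j)\le\varepsilon\delta_j$ for all $j$. Summing the recursion gives
\[
h_\infty:=\lim_{j\to\infty}h_j=2\sum_j\delta_j=4\delta_0+\frac{4C_1}{\varepsilon}\sum_jf_j<\infty .
\]
Thus $E_j(h_\infty)\le\varepsilon\delta_j\to0$. The function $\vartheta(t_0,\cdot)$ is continuous, and the weights $\eta_j/\ell_j$ have mass at least $1$ and concentrate at $y_0$. Hence $\vartheta(t_0,y_0)\le h_\infty$.

The point $(t_0,y_0)$ was arbitrary. By \eqref{Lest} and \eqref{sumf}, we conclude that
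\[
M\le\frac M2+CM^{3/4}+CM^{1-\gamma}\big(1+\ln(1+\phi_M)\big).
\]
By \eqref{Hphi}, the last two terms are $o(M)$ as $M\to\infty$. Since $C$ does not depend on $T$, the lemma follows.
\end{proof}

\section{Lower bound of $\theta$ and proof of the theorems}

By Lemma \ref{upper}, the right sides of \eqref{L2est}, \eqref{pest} and \eqref{west} are now bounded independently of $T$.

\begin{lemma}\label{lower}
There is a constant $\underline\Theta>0$, independent of $T$, such that $\theta\ge\underline\Theta$.
\end{lemma}

\begin{proof}
Suppose that $\theta(s,\cdot)\ge m_0$ for some $s\in[0,T]$ and $m_0\in(0,1/2]$. For $t\ge s$ put
\[
m(t)=m_0\exp\Big(-C_3\int_s^t\|w_x\|_\infty dt'\Big),\qquad\Psi=\int_{\min\{\theta,m\}}^me_\theta(v,\theta')(m-\theta')\,d\theta' .
\]
Note that $\Psi$ has bounded support and that $0\le\Psi_v\le\Psi/v$. Multiply \eqref{temp} by $-(m-\theta)_+$. The contributions of the diffusion, of $Q$ and of $\lambda\phi z$ are nonpositive. Since $e_\theta\ge c_v$, $m'\le0$ and $P_\theta\le C$,
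\[
\frac d{dt}\int\Psi\le C\|w_x\|_\infty\int\Psi+\big(Cm\|w_x\|_\infty+c_vm'\big)\int(m-\theta)_+ .
\]
If $C_3$ is large enough, the last term is nonpositive. As $\Psi(s)=0$, Gronwall's inequality gives $\Psi=0$. By \eqref{west}, it follows that
\begin{equation}\label{restart}
\theta(t,x)\ge m(t)\ge m_0e^{-C\sqrt{t-s}} .
\end{equation}

By \eqref{entropy}, every time interval of length $T_2$ contains an $s$ with $V(s)\le C/T_2$. By \eqref{thV}, we can fix $T_2$ so large that $\theta(s,\cdot)\ge c$ for such $s$. Apply \eqref{restart} with $s=0$ if $t\le T_2$, and with such an $s\in[t-T_2,t]$ otherwise.
\end{proof}

Thus $(v,\theta)$ stays in a fixed compact subset of $(0,\infty)^2$. On this set $\phi$, $\kappa$ and the first derivatives of $\kappa$ are bounded.

\begin{lemma}\label{H1}
The estimate \eqref{global} holds on $[0,T]$ with a constant independent of $T$. Moreover,
\[
\int_0^T\big(\|u/r\|^2+\|r^{n-1}(\theta_x,z_x)\|_\infty^2\big)dt\le C .
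\]
\end{lemma}

\begin{proof}
Since $u/r=w/r^n$, $w(t,0)=0$ and $r^n\approx1+x$, Hardy's inequality gives $\|u/r\|\lesssim\|w_x\|$. The bounds for $v$ and $u$ then follow from Section 3, the momentum equation and the identities
\begin{equation}\label{uw}
\begin{aligned}
r^{n-1}u_x&=w_x-(n-1)\frac{vu}r,\\
r^{2n-2}u_{xx}&=r^{n-1}w_{xx}-(n-1)\Big(2r^{n-2}vu_x+\frac urvp-\frac{v^2u}{r^2}\Big).
\end{aligned}
\end{equation}

Both $h=\theta$ and $h=z$ solve an equation
\begin{equation}\label{heq}
\varrho h_t=\big(r^{2n-2}\Gamma(v,h)h_x\big)_x+F,\qquad h_x(t,0)=0,\qquad\varrho\approx1,\quad\Gamma\approx1 .
\end{equation}
The source is $F=Q-\theta P_\theta w_x+\lambda\phi z$ for $\theta$, and $F=-\phi z$ for $z$. We have $\|\phi z\|^2\lesssim\int\phi z$ and $\|Q\|^2\lesssim(\|w_x\|_\infty^2+V)\|w_x\|^2$. Hence $\int_0^T\|F\|^2\le C$ in both cases.

Put $\psi=r^{n-1}\Gamma h_x$. By \eqref{zest} and \eqref{L2est}, $\int_0^T\|\psi\|^2\le C$. The identity $(\Gamma h_x)_t=(\Gamma h_t)_x+\Gamma_v(w_xh_x-v_xh_t)$ and \eqref{heq} give
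\[
\frac12\frac d{dt}\|\psi\|^2+\int\varrho\Gamma h_t^2=\int\Gamma Fh_t+\int\Big((n-1)\frac ur+\frac{\Gamma_v}{\Gamma}w_x\Big)\psi^2-\int v\Gamma_v\,p\,\psi h_t .
\]
The last term is at most $C\|\psi\|_\infty\|h_t\|$, because $\|p\|\le C$. By \eqref{heq}, $\psi_x=r^{1-n}(\varrho h_t-F)-(n-1)vr^{-n}\psi$, so
\begin{equation}\label{psiinf}
\|\psi\|_\infty^2\lesssim\|\psi\|\big(\|h_t\|+\|F\|+\|\psi\|\big).
\end{equation}
Consequently,
\begin{equation}\label{psidiff}
\frac d{dt}\|\psi\|^2+c\|h_t\|^2\le C\big(\|F\|^2+\|\psi\|^2\big)+C\big(V+\|w_x\|_\infty^2\big)\|\psi\|^2 .
\end{equation}
Both expressions in parentheses have bounded time integrals. Gronwall's inequality and \eqref{psiinf} therefore give
\[
\sup_{t\le T}\|\psi\|^2+\int_0^T\big(\|h_t\|^2+\|\psi\|_\infty^2\big)dt\le C.
\]
Finally, expanding \eqref{heq} shows that $r^{2n-2}|h_{xx}|\lesssim|h_t|+|F|+|\psi|(1+|p|+|\psi|)$. The right side is bounded in $L^2(0,T;L^2)$.
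\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds of Lemmas \ref{basic}, \ref{vol}, \ref{upper}, \ref{lower} and \ref{H1} do not depend on $T$. So Lemma \ref{local} can be applied repeatedly with a fixed time step. This gives the unique global solution, together with \eqref{pointwise} and \eqref{global}.

\smallskip
\emph{Convergence.} Consider the functions $\|p\|^2$, $\|w_x\|^2$ and $\|\psi\|^2$, the last for $h=\theta$ and for $h=z$. Each is integrable on $(0,\infty)$. By \eqref{peq}, \eqref{wdiff} and \eqref{psidiff}, the derivative of each is bounded above by an integrable function. Hence they all tend to zero. Now \eqref{limit} follows from \eqref{uw}, Hardy's inequality and $\|f\|_\infty^2\le2\|f\|\,\|f_x\|$.

\smallskip
\emph{The bound on $v_{xx}$.} Assume from now on that $y^{n-1}v_{0xx}$ and $u_{0xx}$ are in $L^2$. All time norms below are over $(0,\infty)$. Put $q=\alpha v_x/v-r^{1-n}u$ and $\varkappa=R\theta/(\alpha v)\approx1$. The momentum equation gives
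\[
q_t+\varkappa q=H:=P_\theta\theta_x-\varkappa r^{1-n}u+(n-1)r^{-n}u^2 .
\]
By Lemma \ref{H1}, $\|q\|+\|u\|_\infty\le C$ and $\|y^{n-1}\varkappa_x\|\in L^2_t\cap L^\infty_t$. Also
\[
y^{n-1}|H_x|\lesssim r^{n-1}|\theta_{xx}|+(1+r^{n-1}|\theta_x|)(|v_x|+|\theta_x|)+|u_x|+|u|/r\in L^2_tL^2_x .
\]
Since $y^{n-1}q_x(0)\in L^2$, Duhamel's formula shows that $y^{n-1}q_x(t)\in L^2$ for all $t$. Differentiate the equation in $x$, multiply by $y^{2n-2}q_x$, and use $\|q\|_\infty^2\lesssim\|q_x\|$. This gives
\[
\frac d{dt}\|y^{n-1}q_x\|^2+c\|y^{n-1}q_x\|^2\le C\|y^{n-1}H_x\|^2+C\|y^{n-1}\varkappa_x\|^4 .
\]
Hence $\|y^{n-1}q_x\|\in L^2_t\cap L^\infty_t$, and so $q$ and $v_x$ are bounded. It follows that
\[
r^{n-1}|v_{xx}|\lesssim y^{n-1}|q_x|+|u_x|+|u|/r+|p| ,
\]
which proves the bounds on $v_{xx}$ in \eqref{second}.

\smallskip
\emph{The bound on $u_{xx}$.} Since $w_t=r^{2n-2}\sigma_x+(n-1)r^{n-2}u^2$, the function $\sigma+P(1,1)$ is the weak solution of the linear Neumann problem
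\[
v\sigma_t=\alpha(r^{2n-2}\sigma_x)_x+F_1,\qquad F_1=\alpha(n-1)(r^{n-2}u^2)_x-\frac{\alpha w_x^2}{v}-vP_t .
\]
By the estimates already proved, $F_1$ and $\sigma_x=r^{1-n}u_t$ belong to $L^2_tL^2_x$. The additional assumptions give $y^{1-n}\sigma_x(0)\in L^2$.

Put $\Sigma=r^{2n-2}\sigma_x$ and $\varpi=(ry)^{2-2n}$. Then $\varpi\le1$, $|\varpi_x|\lesssim\varpi$ and $\varpi^{1/2}|\Sigma|\approx|\sigma_x|$. Multiplying the equation by $-(\varpi\Sigma)_x/v$ gives
\[
\frac12\frac d{dt}\|y^{1-n}\sigma_x\|^2+\alpha\int\frac{\varpi\Sigma_x^2}{v}=-\alpha\int\frac{\varpi_x\Sigma\Sigma_x}{v}-\int\frac{F_1(\varpi\Sigma)_x}{v}.
\]
Hence $\frac d{dt}\|y^{1-n}\sigma_x\|^2\le C(\|\sigma_x\|^2+\|F_1\|^2)$. To justify this, first cut off the initial value of the linear problem at large $x$, so that its solution is strong. Then pass to the limit in the integrated inequality, using the $L^2$ energy estimate for differences.

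Thus $\sup_t\|y^{1-n}\sigma_x\|<\infty$. Since $\alpha w_{xx}/v=\sigma_x+P_x+\alpha w_xv_x/v^2$ and $v_x$ is bounded, $\|r^{1-n}w_{xx}\|$ is bounded. By \eqref{uw}, so is $\|u_{xx}\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
For $n=1$ we have $w=u$ and $Q=\alpha u_x^2/v$, and the weights $r^{n-1}$ and $y^{n-1}$ equal $1$. Apart from ensuring $\alpha>0$, the assumption $n\ge2$ was used only to control terms containing $u/r$. Every such term, and every term in which a geometric weight is differentiated, carries the factor $n-1$. These terms are absent when $n=1$, so neither the second part of \eqref{hot} nor Hardy's inequality is needed. The rest of the proof is unchanged, with $y=x$ in Section 4. On $\mathbb R$ the index of $\Omega_k$ runs over $\mathbb Z$, and there are no boundary terms.
\end{proof}

\end{document}
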